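# A ∛3-competitive deterministic algorithm for online scheduling of packets with uniform delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the uniform model of packet scheduling, every packet may stay in the switch for the same number $s$ of steps. For $s=2$ the optimal deterministic competitive ratio is known to be about $1.377$. For larger $s$ the best deterministic bound has been the golden ratio $\phi\approx1.618$ since the work of Li, Sethuraman and Stein in 2005. We give a deterministic algorithm with ratio $\sqrt[3]{3}\approx1.442$ for every $s$. For $s\ge4$ this also improves on the best randomized bound against an adaptive adversary. With one step of lookahead, the same algorithm attains this ratio on all instances with agreeable deadlines. The gap between $1.377$ and $1.442$ remains open.

## 1 Introduction

*Packet scheduling*, or *buffer management with bounded delay*, was proposed by Hajek [8] and by Kesselman et al. [11] as a model of one output link of a switch. Time is divided into steps, and weighted packets arrive at the start of steps. The link carries one packet per step, and a packet that is still waiting when its deadline comes is lost. The scheduler tries to maximize the total weight sent, without knowing future arrivals.

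One of the original settings of [11] is the *uniform* one, in which the switch promises the same delay bound $s$ to all packets. We show that this setting is strictly easier than the general problem, for every $s$.

### 1.1 Competitive analysis

Write $\mathcal G_{\rm ALG}(I)$ for the weight sent by an algorithm ALG on an instance $I$, and $\mathcal G_{\rm OPT}(I)$ for the weight of an optimal offline schedule. A deterministic algorithm is *$R$-competitive* if $\mathcal G_{\rm OPT}(I)\le R\cdot\mathcal G_{\rm ALG}(I)$ for all $I$. We allow no additive constant.

Bounds for randomized algorithms depend on whether the adversary is *oblivious* or *adaptive*, that is, whether it may react to the algorithm's transmissions. A deterministic guarantee holds against both.

An algorithm with *one step of lookahead* learns in step $t$ which packets will arrive in step $t+1$. It cannot send them before they arrive.

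### 1.2 Previous work

On general instances the optimal deterministic ratio is $\phi$. The lower bound is from [1, 4, 8] and the upper bound is due to Veselý, Chrobak, Jeż and Sgall [17]. Randomized algorithms achieve $e/(e-1)\approx1.582$ against either adversary [2, 5, 10]. The corresponding lower bounds are $5/4$ against an oblivious adversary [4] and $4/3$ against an adaptive one [2].

An instance has *agreeable deadlines* if a packet released later never has an earlier deadline. Li, Sethuraman and Stein [14] gave a $\phi$-competitive algorithm for this class, which is optimal. Jeż [9] simplified it and derived a randomized algorithm with ratio $4/3$ against an oblivious adversary. He asked what can be achieved against an adaptive one.

An instance is *$s$-uniform* if every packet can be sent in exactly $s$ steps. Such instances have agreeable deadlines, but the lower bound of $\phi$ does not apply to them. Chrobak, Jawor, Sgall and Tichý [6] determined the optimal deterministic ratio for $s=2$, approximately $1.377$. For arbitrary $s$, a first bound below $2$ was given in [12], and the bound $\phi$ follows from [14]. We know of no deterministic bound below $\phi$ for any $s\ge3$. Against an adaptive adversary, the best randomized bound is $1/(1-(1-1/s)^s)$ [10], which increases to $e/(e-1)$. Randomized lower bounds tend to $5/4$ as $s$ grows [5]. See [7, 16] for surveys.

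Lookahead was introduced to the problem by Böhm et al. [3], for packets that live at most two steps. For that case one step of lookahead gives the optimal ratio $(1+\sqrt{17})/4\approx1.281$ [3, 13].

### 1.3 Our contribution

Call an instance *plain* if it has agreeable deadlines and packets released in the same step have equal deadlines. Every uniform instance is plain.

**Theorem 1.** *There is a deterministic $\sqrt[3]3$-competitive online algorithm for plain instances. In particular, it is $\sqrt[3]3$-competitive on $s$-uniform instances for every $s$.*

The deterministic ratio of the uniform model, taken over all $s$, therefore lies between $1.377$ and $1.443$. Theorem 1 also covers a link that sends several packets per step: splitting each step into that many slots keeps the instance plain. Since $1/(1-(3/4)^4)>1.46$, the theorem improves the bound against an adaptive adversary for all $s\ge4$, without using randomness.

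The same proof gives a result for the whole class studied in [9, 14].

**Theorem 2.** *With one step of lookahead, there is a deterministic $\sqrt[3]3$-competitive algorithm for all instances with agreeable deadlines.*

Like the algorithms of [9], ours chooses between an earliest packet $e$ and a heaviest packet $h$. The new observation is that, on a plain instance, a wrong choice of $e$ can be followed up safely. If sending $e$ turns out to be a mistake, the link is overloaded, and the overload is still present in the next step. Sending a heaviest packet in that step is then cheap. Our algorithm sends earliest packets until their total weight can pay for one transmission of a heaviest packet, or until it sees the overload.

Memory of earlier steps was used for related purposes in [3, 6]. Our analysis splits weights into thresholds, which is standard. It charges each decision with the drop it causes in the offline optimum from the current state, as in the compensated coupling of Vera and Banerjee [15].

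## 2 Preliminaries

A packet $j$ has a release time $r_j\ge1$, a deadline $d_j>r_j$ and a weight $w_j>0$. It can be sent in the steps $r_j,\dots,d_j-1$. Throughout, the instance is finite, $r_i<r_j$ implies $d_i\le d_j$, and $T$ is the largest deadline. We write $z^+=\max(z,0)$.

For $0\le t\le T$ let
$$D_t=\max\bigl(\{t+1\}\cup\{d_j:r_j\le t\}\bigr),\qquad B_t=D_t-t .$$
Every packet released in step $t$ has its deadline in $[D_{t-1},D_t]$. It is *early* if its deadline is smaller than $D_t$. An instance is plain exactly when it has no early packets.

A set of packets is *feasible at $t$* if, for every $\tau\ge t$, at most $\tau-t$ of its members have deadline at most $\tau$.

**Definition 3.** Let $C$ be a set of packets released before step $t$ that is feasible at $t$. *Admission* in step $t$ inserts the packets released in that step into $C$ one at a time, in a fixed order of nondecreasing deadlines. If the set has more than $d_j-t$ members after an early packet $j$ is inserted, a lightest member is deleted. The resulting set is the *pool*.

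On a plain instance, admission deletes nothing.

**Fact 4.** *For $t\le\tau<D_t$, at most $\tau-t$ packets of the pool have deadline at most $\tau$.*

*Proof.* When an early packet $j$ is inserted, no member of the set has a deadline larger than $d_j$. The insertion and the possible deletion therefore keep the set feasible at $t$. All remaining new packets have deadline $D_t$. ∎

Fix a threshold $\theta\ge0$, and call a packet *$\theta$-heavy* if its weight exceeds $\theta$. The weight of a set is the integral, over $\theta$, of the number of its $\theta$-heavy members. We usually omit $\theta$ from the notation.

Suppose that $C$ has $n$ members that are $\theta$-heavy. Admission deletes a $\theta$-heavy packet only when every member of the set is $\theta$-heavy. Hence the number of $\theta$-heavy packets in the pool depends on $C$ only through $n$. We denote it by $q_t(n)$. It is computed by going through the $\theta$-heavy packets $j$ released in step $t$, in order, and applying
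$$n\mapsto\min(n+1,\;d_j-t)\ \text{ if $j$ is early},\qquad n\mapsto n+1\ \text{ otherwise}. \tag{1}$$

The next quantity depends on future arrivals and is used only in the analysis. Informally, it is the number of $\theta$-heavy packets worth keeping after step $t$.

**Definition 5.** Set $K_T=0$. To obtain $K_{t-1}$ from $K_t$, start with $k=K_t+1$. Go through the $\theta$-heavy packets $j$ released in step $t$ in reverse order, and apply
$$k\mapsto\bigl(\min(k,\;d_j-t)-1\bigr)^+ . \tag{2}$$
Finally, set $K_{t-1}=\min(k,\;B_{t-1}-1)$.

Note that $0\le K_t<B_t$ for all $t$.

**Lemma 6.** *Each $K_t$ is a nondecreasing function of $\theta$. Moreover, for $1\le t\le T$ there is a number $\gamma_t=\gamma_t(\theta)$ such that*
$$\min\bigl(q_t(n),\,K_t+1\bigr)=\gamma_t+\min(n,\,K_{t-1})\qquad\text{for all }0\le n<B_{t-1}. \tag{3}$$

*Proof.* The map (2) is monotone and never increases its argument. Raising $\theta$ only removes applications of this map, so the first claim follows by backward induction on $t$.

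For integers $n,k\ge0$ and $b\ge1$ we have
$$\min(n+1,\,b,\,k)=\min(1,k)+\min\bigl(n,\;(\min(k,b)-1)^+\bigr).$$
Apply this identity with $b=d_j-t$ to the $\theta$-heavy packets released in step $t$, from last to first, starting with $k=K_t+1$. For a packet that is not early, $b=B_t\ge k$, so the missing cap in (1) makes no difference.

The left side of (3) thus equals $\min(n,k)$ plus a term independent of $n$, where $k$ is the final value in Definition 5. For $n<B_{t-1}$ we have $\min(n,k)=\min(n,K_{t-1})$. ∎

**Lemma 7.** *No schedule sends more than $\sum_{t=1}^T\gamma_t$ packets that are $\theta$-heavy.*

*Proof.* Fix a schedule and consider only the $\theta$-heavy packets that it sends. Let $\sigma_t\in\{0,1\}$ be the number sent in step $t$. Let $o_t$ be the number released by step $t$ and sent after it. Then $o_t<B_t$ and $o_0=o_T=0$.

Start with the $o_{t-1}$ waiting packets and add those released in step $t$, in the order of admission. Once a packet $j$ has been reached, all packets collected so far must be sent in steps $t,\dots,d_j-1$. Their number therefore respects every cap in (1), and $\sigma_t+o_t\le q_t(o_{t-1})$. By (3),
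$$\sigma_t+\min(o_t,K_t)\le\min(\sigma_t+o_t,\;K_t+1)\le\gamma_t+\min(o_{t-1},K_{t-1}).$$
Summing over $t$ proves the lemma. ∎

## 3 The algorithm and its analysis

### 3.1 The algorithm

Let $R=\sqrt[3]3$ and $\rho=R-1$. The algorithm WR ("wait or rush") carries a set $C$ of packets from one step to the next. Initially $C$ is empty. In step $t$ it forms the pool $Q$ by admission and picks two packets:

- $e$ is a packet of $Q$ with the earliest deadline, with ties broken in favour of earlier release;
- $h$ is a heaviest packet of $Q$, with $h=e$ if $e$ is heaviest.

The step is a *conflict* if $h\ne e$ and, for some $\tau$ with $t<\tau<D_t$, exactly $\tau-t$ packets of $Q$ have deadline at most $\tau$. In a conflict WR either *waits*, which means that it sends $e$, or *rushes*, which means that it sends $h$ and drops $e$.

The *alarm level* $m$ of a conflict is the largest of the following numbers:

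1. zero;
2. the $(B_t+1)$-st largest weight in $Q$, if $|Q|>B_t$;
3. the weights of the packets that admission would delete in step $t+1$ if WR waited in step $t$.

Item 3 is void on plain instances, so there WR is an ordinary online algorithm. On other instances, evaluating item 3 takes one step of lookahead.

WR also stores the sum $G$ and the minimum $\mu$ of the weights sent in its current run of consecutive waits. Initially $G=0$ and $\mu=\infty$.

```
WR (step t)
  Q ← the pool obtained from C by admission
  if the step is not a conflict
      send h (if Q is not empty)
  else if w_e > ρ·(w_h + G) and m < min(μ, w_e)
      send e                                     // wait
  else
      send h and drop e                          // rush
  if WR waited
      G ← G + w_e;  μ ← min(μ, w_e)
  else
      G ← 0;  μ ← ∞
  C ← the B_t − 1 heaviest packets left in Q (all, if there are fewer)
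```

The algorithm does not need to know $s$ or $T$.

**Fact 8.** *After step $t$, the set $C$ is feasible at $t+1$.*

*Proof.* For $\tau\ge D_t$ it suffices that $|C|\le B_t-1$. Let $t<\tau<D_t$. By Fact 4, at most $\tau-t$ packets of $Q$ have deadline at most $\tau$. If there are exactly that many, then $e$ is among them, and either the step is a conflict or $h=e$. In both cases $e$ is sent or dropped. ∎

By induction, admission is always applied to a feasible set, and WR never sends an expired packet.

### 3.2 Analysis idea

We define the loss of a step separately at each threshold. A wait can lose only at thresholds between $w_e$ and $w_h$, and only where there are too many heavy packets. A rush can lose only at thresholds below $w_e$, and only where there are too few.

We group a run of waits with the step that ends it. An excess of heavy packets persists throughout such a group. As a result, the group loses either through its waits or through its final rush, and the two losses do not add up. The rule of WR makes each of them affordable.

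### 3.3 Analysis of a single step

Fix $\theta$. Let $n_t$ be the number of $\theta$-heavy packets in $C$ after step $t$, and let $q_t=q_t(n_{t-1})$ be their number in the pool. Let $\sigma_t\in\{0,1\}$ be the number that WR sends in step $t$. Define the *loss*
$$\ell_t(\theta)=\min(q_t,\,K_t+1)-\sigma_t-\min(n_t,\,K_t).$$
By (3) and $n_0=n_T=0$, we have $\sum_t\ell_t(\theta)=\sum_t\gamma_t-\sum_t\sigma_t$. Applying Lemma 7 and integrating over $\theta$ gives
$$\mathcal G_{\rm OPT}-\mathcal G_{\rm WR}\;\le\;\sum_{t=1}^T\int_0^\infty\ell_t(\theta)\,d\theta . \tag{4}$$

We say that step $t$ is *overloaded at $\theta$* if $q_t\ge K_t+2$. As $\theta$ decreases, $q_t$ cannot decrease and, by Lemma 6, $K_t$ cannot increase. So a step that is overloaded at $\theta$ is overloaded at every smaller threshold.

**Lemma 9.** *The loss $\ell_t(\theta)$ equals $1$ in the following two cases and $0$ otherwise:*

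1. *WR waits, $w_e\le\theta<w_h$, and $q_t>K_t$;*
2. *WR rushes, $\theta<w_e$, and step $t$ is not overloaded at $\theta$.*

*Proof.* If $q_t=0$, the loss is zero. Otherwise $\theta<w_h$. Let $\nu$ be the number of $\theta$-heavy packets among the packet sent and, in a rush, the dropped packet $e$. Then $n_t=\min(q_t-\nu,\,B_t-1)$. Since $K_t<B_t$,
$$\ell_t(\theta)=\min(q_t,\,K_t+1)-\sigma_t-\min(q_t-\nu,\,K_t).$$

- If $\nu=1$, then $\sigma_t=1$ and the loss is zero.
- If $\nu=0$, then WR waits, $w_e\le\theta$ and $\sigma_t=0$. The loss is $1$ if $q_t>K_t$ and $0$ otherwise.
- If $\nu=2$, then WR rushes, $\theta<w_e$ and $\sigma_t=1$. The loss is $1$ if $q_t\le K_t+1$ and $0$ otherwise. ∎

**Fact 10.** *Suppose that WR waits in step $t$ with alarm level $m$. Then every packet of $Q\setminus\{e\}$ heavier than $m$ belongs to the pool of step $t+1$.*

*Proof.* At most $B_t$ packets of $Q$ are heavier than $m$, and $e$ is one of them because WR waits. The others are therefore among the $B_t-1$ packets kept in $C$. Admission in step $t+1$ deletes no packet heavier than $m$. ∎

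The next lemma is the core of the analysis. It says that an alarm certifies an overload, and that an overload which raises no alarm survives a wait.

**Lemma 11.** *Let step $t$ be a conflict with alarm level $m$.*

*(a) Step $t$ is overloaded at every $\theta<\min(m,w_e)$.*

*(b) Suppose that WR waits in step $t$ and that $\theta\ge m$. If $\ell_t(\theta)=1$ or step $t$ is overloaded at $\theta$, then step $t+1$ is overloaded at $\theta$.*

*Proof.* Let $1\le n<B_t$. By (3), applied to step $t+1$,
$$n>K_t\iff\min\bigl(q_{t+1}(n),\,K_{t+1}+1\bigr)=\min\bigl(q_{t+1}(n-1),\,K_{t+1}+1\bigr). \tag{5}$$
Now run (1) for step $t+1$ from the two starting values $n$ and $n-1$. The two counts differ by one until the first run deletes a $\theta$-heavy packet, and they agree from then on. Thus $q_{t+1}(n)=q_{t+1}(n-1)$ if such a deletion occurs, and $q_{t+1}(n)=q_{t+1}(n-1)+1$ if it does not.

(a) If $q_t>B_t$, the claim follows from $K_t<B_t$. Otherwise $m>\theta$ must come from item 3 in the definition of the alarm level. Both $e$ and $h$ are $\theta$-heavy, so a wait would carry $n=q_t-1$ packets that are $\theta$-heavy, with $1\le n<B_t$. Admission in step $t+1$ would then delete a $\theta$-heavy packet. Hence $q_{t+1}(n)=q_{t+1}(n-1)$, and (5) gives $q_t-1>K_t$.

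(b) By Fact 10, all $\theta$-heavy packets other than $e$ are carried to step $t+1$. If $\ell_t(\theta)=1$, then by Lemma 9 the packet $e$ is not $\theta$-heavy and $n_t=q_t>K_t$. If step $t$ is overloaded, then $n_t\ge q_t-1>K_t$.

In both cases $n_t>K_t$. As $\theta\ge m$, no $\theta$-heavy packet is deleted in step $t+1$, so $q_{t+1}(n_t-1)=q_{t+1}-1$. Then (5) reads
$$\min(q_{t+1},\,K_{t+1}+1)=\min(q_{t+1}-1,\,K_{t+1}+1),$$
which forces $q_{t+1}\ge K_{t+1}+2$. ∎

### 3.4 Analysis of a phase

A *phase* is a maximal run of $k\ge0$ waits together with the following step. The pool of step $T$ is empty, so the phases partition the steps $1,\dots,T$. A phase whose last pool is empty has $k=0$ by Fact 10. It has neither gain nor loss, and we ignore it.

Fix a phase. Let $e_i$ and $h_i$ be the weights of $e$ and $h$ in its $i$-th step, and let $G_i=e_1+\dots+e_i$. The gain of WR in the phase is $G_k+h_{k+1}$.

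**Fact 12.** *For $1\le i\le k$ we have $e_{i+1}\le h_i\le h_{i+1}$.*

*Proof.* By Fact 10, the packet $h$ of the $i$-th step is in the next pool, so $h_i\le h_{i+1}$. In particular, that pool contains a packet from the previous pool. By agreeability and the tie-breaking rule, its packet $e$ also comes from the previous pool, and so it weighs at most $h_i$. ∎

**Lemma 13.** $\displaystyle\sum_{i=1}^k(h_i-e_i)\le\rho\,(G_k+h_{k+1})$.

*Proof.* WR waits in the $i$-th step only if $e_i>\rho(h_i+G_{i-1})$, that is, $G_i>R\,G_{i-1}+\rho h_i$. By induction, $G_k\ge\rho\sum_{i=1}^kR^{k-i}h_i$. Therefore
$$\sum_{i=1}^k(h_i-e_i)-\rho G_k=\sum_{i=1}^kh_i-R\,G_k\le\sum_{i=1}^k\bigl(1-\rho R^{k-i+1}\bigr)h_i .$$
The coefficients $1-\rho R$ and $1-\rho R^2$ are positive. All the others are negative, because $\rho R^3=3\rho>1$. By Fact 12, the right side is at most
$$(2-\rho R-\rho R^2)\,h_{k+1}=(2-R^3+R)\,h_{k+1}=\rho\,h_{k+1}.\qquad∎$$

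**Proof of Theorems 1 and 2.** By (4), it is enough to show that the integrated loss $L$ of each phase is at most $\rho(G_k+h_{k+1})$.

Let $x$ be the supremum of the thresholds at which the last step of the phase is overloaded, with $x=0$ if there are none. Define
$$g(z)=\sum_{i=1}^k\bigl(\min(z,h_i)-e_i\bigr)^+ .$$
Lemma 13 says that $g(\infty)\le\rho(G_k+h_{k+1})$.

Suppose that the $i$-th wait has a loss at $\theta$. Then $e_i\le\theta<h_i$ by Lemma 9. This wait and all later waits of the phase have alarm level below $e_i$, by the rule of WR. Applying Lemma 11(b) to each of them in turn shows that the last step is overloaded at $\theta$. Hence $\theta\le x$, and the waits together lose at most $g(x)$.

By Lemma 9, the last step loses at most $(e_{k+1}-x)^+$ if it is a rush, and nothing otherwise. Let $\mu=\min(e_1,\dots,e_k)$, with $\mu=\infty$ if $k=0$. There are three cases.

1. **The last step is not a rush, or $x\ge e_{k+1}$.** Then $L\le g(x)\le g(\infty)$.

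2. **The last step is a rush and $\mu\le x<e_{k+1}$.** By Fact 12, the intervals $[e_i,h_i)$ for $i\le k$ cover $[\mu,h_k)$, which contains $[x,e_{k+1})$. Hence $g(\infty)-g(x)\ge e_{k+1}-x$, and
$$L\le g(x)+e_{k+1}-x\le g(\infty).$$

3. **The last step is a rush and $x<\min(\mu,e_{k+1})$.** Then $g(x)=0$, so $L\le e_{k+1}$. Let $m$ be the alarm level of the last step. Lemma 11(a) gives $\min(m,e_{k+1})\le x$, and so $m<\min(\mu,e_{k+1})$. The second condition for waiting was thus met. Since WR rushed, the first one failed, and
$$L\le e_{k+1}\le\rho\,(G_k+h_{k+1}).$$

In every case $L$ is at most $\rho$ times the gain of the phase. Summing over the phases gives $\mathcal G_{\rm OPT}\le(1+\rho)\,\mathcal G_{\rm WR}=\sqrt[3]3\cdot\mathcal G_{\rm WR}$.

WR uses no lookahead on plain instances and one step of lookahead on the others, so both theorems follow. ∎

## 4 Conclusion and open problems

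Among instances with agreeable deadlines, the golden ratio is forced only when packets with different deadlines arrive in the same step, unannounced. If such steps do not occur, as in the uniform model, or if they are announced one step ahead, the deterministic ratio is at most $\sqrt[3]3$.

We have not determined the optimal ratio of the uniform model. It lies between $1.377$ and $\sqrt[3]3$, and it is open whether $s=2$ is the hardest case. WR settles its accounts at the end of every phase, and an optimal algorithm may have to carry credit from one phase to the next.

The two randomized gaps that Jeż [9] left for arbitrary agreeable instances without lookahead are not closed here. Against an adaptive adversary, Theorem 1 shows that any lower bound above $\sqrt[3]3$ for that class must use instances that are not plain.
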